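\documentclass[a4paper,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{theo}{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{stheorem}[subsubsection]{Theorem}
\newtheorem{slemma}[subsubsection]{Lemma}
\newtheorem{sprop}[subsubsection]{Proposition}
\newtheorem{scor}[subsubsection]{Corollary}

\newcommand\M{\mathcal M}
\newcommand\A{\mathcal A}
\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\OO{\mathbb O}
\newcommand\GL{\mathbf{GL}}
\newcommand\SL{\mathbf{SL}}
\newcommand\SO{\mathbf{SO}}
\newcommand\Or{\mathbf{O}}
\newcommand\Sp{\mathbf{Sp}}
\newcommand\Spin{\mathbf{Spin}}
\newcommand\Gt{\mathbf G_2}
\newcommand\Ff{\mathbf F_4}
\newcommand\EE{\mathbf E}
\newcommand\fg{\mathfrak g}
\newcommand\fh{\mathfrak h}
\newcommand\fa{\mathfrak a}
\newcommand\so{\mathfrak{so}}
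\newcommand\git{/\!\!/}
\newcommand\tr{\mathrm{tr}}

\title[Embeddings between moduli spaces of principal bundles]{Embeddings between moduli spaces of principal bundles over an algebraic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a smooth projective complex curve of genus $g\geqslant 3$ and $G$ a simple, simply connected group. We determine all connected semisimple subgroups $H\subset G$ for which the map $\M_H\to\M_G$ between the moduli spaces of principal bundles over $C$ is an embedding. For instance $\M_{\Gt}$ embeds in the moduli spaces of $\Spin_7$, $\Ff$, $\EE_6$ and $\EE_7$-bundles, whereas $\M_{\Gt}\to\M_{\SO_7}$ and $\M_{\Ff}\to\M_{\EE_6}$ are injective without being embeddings. The proof yields generators for the invariants of several elements of $\Gt$, or of its Lie algebra, under simultaneous conjugation.
\end{abstract}

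\maketitle

\section*{Introduction}

Fix a smooth connected projective curve $C$ of genus $g\geqslant 2$ over $\CC$. To each connected semisimple group $G$ is attached the projective moduli space $\M_G$ of semi-stable $G$-bundles on $C$, all topological types included. An inclusion $H\subset G$ gives, by extension of the structure group, a finite map $\M_H\to\M_G$.

Serman proved in \cite{Se} that this map is a closed embedding for $\SO_{2n+1}\subset\SL_{2n+1}$ and for $\Sp_{2n}\subset\SL_{2n}$, and that the same holds for $\Or_r\subset\GL_r$. His proof rests on the fact that the relevant invariants of these groups are traces. The question makes sense for any pair: when may $\M_H$ be regarded as a subvariety of $\M_G$? We answer it for every simple, simply connected $G$. In the statement, the \emph{usual} inclusions of $\Gt$ are those given by the chains $\Gt\subset\Spin_7\subset\Spin_r$ and $\Gt\subset\Spin_7\subset\Ff\subset\EE_6\subset\EE_7$.

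\begin{theo}
Let $G$ be a simple, simply connected group and $H$ a connected semisimple subgroup, distinct from $1$ and $G$. If $g\geqslant3$, the map $\M_H\to\M_G$ is an embedding exactly in the following cases:

{\rm(i)} $H$ is isomorphic to $\SL_n$, $\Sp_{2n}$ or $\SO_{2n+1}$, and every regular class function on $H$ extends to a regular class function on $G$;

{\rm(ii)} $H=\Spin_{2m+1}$ with $m\geqslant3$, $G=\Spin(V)$, and the nontrivial part of the $H$-module $V$ is the vector representation or, when $m=3$, the spin representation;

{\rm(iii)} $H=\Gt$, $G$ is one of $\Spin_r$ $(r\geqslant 7)$, $\Ff$, $\EE_6$, $\EE_7$, and the inclusion is the usual one.

\noindent In these cases the map is an embedding for $g=2$ as well.
\end{theo}

The answer is thus the same for all curves of genus at least $3$. We do not know whether further pairs occur in genus $2$. The condition in (i) only involves maximal tori and Weyl groups: it says that $T_H/W_H\to T_G/W_G$ is an embedding. Its sufficiency is a direct extension of Serman's theorem. The substance of the result lies in the families (ii) and (iii), where traces are not enough, and in the completeness of the list.

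Our problem is closely related to the study of the map $H^n\git H\to G^n\git G$ between quotients by simultaneous conjugation. Vinberg \cite{Vi} showed that this map is finite. Whether characters separate the points of $H^n\git H$ is the acceptability problem, studied by Larsen \cite{La} and Griess \cite{Gr2} and solved for connected groups by Yu \cite{Yu}. Losev \cite{Lo} considered the analogous map for Lie algebras: he gave criteria for it to be injective, and to be an embedding when $H$ is classical and $G=\GL_r$. Injectivity does not settle our question, however. We shall see that $\M_{\Ff}\to\M_{\EE_6}$ is injective but ramified, and so is the map $\M_{\Gt}\to\M_{\SL_7}$ considered in \cite{GP}. What is needed is a knowledge of the invariants themselves, a problem raised for the exceptional groups by Sikora \cite[\S3]{Si}.

The first section deals with injectivity. The second one contains the invariant theory. Its main step is the proof that the invariants of several elements of the Lie algebra $\fg_2$ are polynomials in traces, which we reduce to the positivity of certain integrals over the $7$-sphere. This statement is false for the group $\Gt$, but we show that $\EE_7$ supplies the missing invariants. In the third section we transfer these results to moduli spaces, and exhibit for each remaining pair a bundle at which the map fails to be an embedding. We end with some complements on character varieties and on the normality of the image.

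\section{Injectivity of $\M_H\to\M_G$}

Throughout the paper $H\subset G$ are connected semisimple groups, with Lie algebras $\fh\subset\fg$. Reductive groups are allowed to be disconnected. The centralizers in $H$ and $G$ of a reductive subgroup $\Gamma\subset H$ are reductive, and are denoted by $H_\Gamma$ and $G_\Gamma$. We refer to \cite{SV} for octonions and Albert algebras, and to \cite{Dy,LS} for branching rules.

\subsection{}\label{holonomy}
By Ramanathan's theorem \cite{Ra1,Ra2} the points of $\M_H$ are the conjugacy classes of homomorphisms $\rho\colon\pi_1(C)\to H$ with relatively compact image. The Zariski closure $\Gamma$ of such an image is reductive. We call it a \emph{holonomy group}; the automorphism group of the corresponding polystable bundle is $H_\Gamma$. Consequently $\M_H\to\M_G$ is injective if and only if every holonomy group satisfies the following condition:
\begin{itemize}
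\item[$(F_\Gamma)$] a homomorphism $\Gamma\to H$ which is conjugate to the inclusion under $G$ is conjugate to it under $H$.
\end{itemize}

Since $\pi_1(C)$ maps onto a free group of rank $g$, any $g$ elements of a compact subgroup of $H$ generate a dense subgroup of a holonomy group. Thus the following subgroups are holonomy groups: finite groups with $g$ generators, groups isomorphic to $\SL_3$, and products of a torus by a finite abelian group with two generators.

\begin{prop}\label{inj}
For the pairs $\Gt\subset\SL_7$ and $\Ff\subset\EE_6$, the condition $(F_\Gamma)$ holds for every reductive $\Gamma$.
\end{prop}

The first case is a theorem of Griess \cite{Gr2} and Larsen \cite{La} (see also \cite[\S2.2]{Yu}). For the second one, note that $(F_\Gamma)$ means that $G_\Gamma$ is transitive on the fixed locus $(G/H)^\Gamma$. The orbits of $G_\Gamma$ in this locus are open, because $\fg^\Gamma$ maps onto each of its tangent spaces. Now $\EE_6/\Ff$ is the set of elements of norm $1$ in the Albert algebra $J$. The quotient of its fixed locus by the center $\mu_3\subset G_\Gamma$ is a Zariski open subset of $\mathbb P(J^\Gamma)$. It is connected, so there is only one orbit.

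\begin{lemma}\label{DE}
The map $\M_H\to\M_G$ is not injective if $G=\SL(V)$ and $H$ has type $D_n$ $(n\geqslant4)$ or $E_n$, nor if $G=\Spin(V)$ and $H$ has type $E_7$ or $E_8$.
\end{lemma}

As in \cite{Lo,Yu}, we use an outer automorphism of a Levi subgroup. Let $A=(\ZZ/3)^2$ act on $\CC^8$ through the sum of its eight nontrivial characters. This gives $\phi\colon A\to\SO_8$; let $\phi'$ be its conjugate by a reflection. The centralizer of $\phi(A)$ in $\Or_8$ is a maximal torus, so $\phi$ and $\phi'$ are not conjugate under $\SO_8$. On the other hand each $\phi(a)$ has the eigenvalue $1$. It therefore commutes with a reflection, and is conjugate to $\phi'(a)$ under $\SO_8$. As $A$ has odd order, $\phi$ and $\phi'$ lift uniquely to $\Spin_8$, and both properties persist in every connected group of type $D_4$.

Choose a Levi subgroup $L\subset H$ whose derived group has type $D_4$. Let $S$ be its connected center, so that $L=H_S$. The homomorphisms $(s,a)\mapsto s\phi(a)$ and $(s,a)\mapsto s\phi'(a)$ embed $\Gamma=S\times A$ in maximal tori of $H$. They are not conjugate under $H$, since a conjugating element would lie in $L$. But they have the same character on $V$, so they are conjugate under $\SL(V)$. This settles the first case.

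In the second case they are conjugate under $\Or(V)$, being isomorphic orthogonal representations. If $0$ is a weight of $V$, then $\Gamma$ commutes with a reflection and they are conjugate under $\SO(V)$. They are then conjugate under $\Spin(V)$, because $\Gamma$ has no character of order $2$. If $0$ is not a weight, then $H=\EE_7$ and all irreducible summands of $V$ are symplectic. Hence $V=W\oplus W^\ast$ with $W$ and $W^\ast$ isotropic submodules. So $H\subset\SL(W)\subset\Spin(V)$, and the first case applies.

\begin{lemma}\label{maxG2}
If $H=\Gt$ is a maximal connected subgroup of $G=\EE_6$, the map $\M_H\to\M_G$ is not injective.
\end{lemma}

Write $V_d$ for the irreducible $\Gt$-module of dimension $d$ and $\chi_d$ for its character ($d=7,14,27,64$). The minimal module of $\EE_6$ restricts to $V_{27}$, and $\mathfrak e_6$ restricts to $V_{14}\oplus V_{64}$. Moreover
$$\mathbf S^2V_7=\CC\oplus V_{27},\qquad \Lambda^2V_7=V_7\oplus V_{14},\qquad V_7\otimes V_{14}=V_7\oplus V_{27}\oplus V_{64}.$$
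Let $\zeta$ be a primitive ninth root of unity and $c_k=\zeta^k+\zeta^{-k}$, so that $c_3=-1$ and $c_1+c_2+c_4=0$. Take $t\in\Gt$ with eigenvalues $1,\zeta^{\pm1},\zeta^{\pm2},\zeta^{\pm3}$ on $V_7$. Then $\chi_7(t)=-c_4$, $\chi_7(t^2)=-c_1$ and $\chi_7(t^3)=1$. In particular $t$ and $t^2$ are not conjugate in $\Gt$. The above decompositions give
$$\chi_{27}(t)=\chi_{27}(t^3)=0,\qquad \chi_{14}(t)=1-c_2=-\chi_{64}(t).$$
By Galois conjugation, $t$ and $t^2$ have the same eigenvalues on $V_{27}$ and the same trace on $\mathfrak e_6$. The fundamental modules of $\EE_6$ are $\mathfrak e_6$ and exterior powers of the minimal module or its dual. Hence $t$ and $t^2$ are conjugate in $\EE_6$.

\section{Invariant theory of simultaneous conjugation}

Let us say that $H$ is \emph{full} in $G$ if the restriction $\CC[G^n]^G\to\CC[H^n]^H$ is onto for every $n$, that is, if all the maps
$$f_n\colon H^n\git H\longrightarrow G^n\git G$$
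are embeddings. This relation is transitive, and if $H$ is full in $G$ it is full in any intermediate group. The aim of this section is to prove that the subgroups listed in the theorem are full.

\subsection{A local criterion}

\subsubsection{}\label{functors}
Let $\Gamma\subset H$ be reductive, and let $N$ be a linear functor from finite-dimensional $\Gamma$-modules to finite-dimensional vector spaces. By functoriality $G_\Gamma$ acts on $N(\fg)$, and $H_\Gamma$ preserves the subspace $N(\fh)$. Consider the condition
\begin{itemize}
\item[$(L_\Gamma^N)$] the restriction $\CC[N(\fg)]^{G_\Gamma}\to\CC[N(\fh)]^{H_\Gamma}$ is onto.
\end{itemize}
These algebras are graded, so the condition holds if and only if $N(\fh)\git H_\Gamma\to N(\fg)\git G_\Gamma$ is unramified (that is, has injective tangent map) at the origin. We write $(L^n_\Gamma)$ when $N(W)=W^{\oplus n}$, and $(L_\Gamma)$ for the conjunction of all the $(L_\Gamma^n)$.

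The functor $N$ is determined up to isomorphism by the numbers $\dim N(W)$, with $W$ irreducible. If $\dim N'(W)\leqslant\dim N(W)$ for all such $W$, then $N'$ is a direct summand of $N$, and $(L^N_\Gamma)$ implies $(L_\Gamma^{N'})$. In particular, putting
$$N_n(W)=W^\Gamma\oplus W^{\oplus(n-1)},$$
we have $(L_\Gamma^n)\Rightarrow(L_\Gamma^{N_n})\Rightarrow(L_\Gamma^{n-1})$.

\subsubsection{}\label{slice}
The map $f_n$ is finite \cite{Vi}. The orbit of $h=(h_1,\dots,h_n)$, under $H$ or under $G$, is closed if and only if the algebraic group $\Gamma$ generated by the $h_i$ is reductive \cite{Ri}. Every reductive $\Gamma\subset H$ arises in this way for all large $n$.

For such an $h$, choose for each irreducible $\Gamma$-module $W$ a complement $N(W)$ to the image of $W\to W^{\oplus n}$, $w\mapsto(w-h_iw)_i$. This defines a subfunctor $N$ of $W\mapsto W^{\oplus n}$, isomorphic to $N_n$. The map $(x_i)\mapsto(e^{x_i}h_i)$ restricts on $N(\fh)$ and $N(\fg)$ to equivariant analytic slices for the orbits of $h$ in $H^n$ and $G^n$. By Luna's theorem \cite{Lu}, $f_n$ is therefore unramified at $h$ if and only if $(L_\Gamma^{N_n})$ holds. Since a finite map is an embedding if and only if it is injective and unramified, we have obtained:

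\begin{sprop}\label{criterion}
The condition $(L_\Gamma)$ holds if and only if the maps $f_n$ are unramified at all tuples generating $\Gamma$. The subgroup $H$ is full in $G$ if and only if $(F_\Gamma)$ and $(L_\Gamma)$ hold for all reductive $\Gamma\subset H$.
\end{sprop}

The next lemma will spare us any enumeration of the subgroups $\Gamma$.

\begin{slemma}\label{propagate}
{\rm(a)} If $(L_\Gamma)$ holds for $\Gamma=1$, it holds for every connected reductive $\Gamma$.

{\rm(b)} Let $\Gamma\subset\Gamma'\subset H$ be reductive. Assume that $H_\Gamma$ normalizes $\Gamma'$ and that $G_\Gamma=H_\Gamma\, G_{\Gamma'}$. Then $(L_{\Gamma'})$ implies $(L_\Gamma)$.
\end{slemma}

In (a), each $f_n$ is unramified at $(1,\dots,1)$, hence in a neighbourhood of this point. Let $x_1,\dots,x_n$ span the Lie algebra of $\Gamma$. For all real $\epsilon$ outside a countable set, the algebraic group generated by the $e^{\epsilon x_i}$ is $\Gamma$. Taking $\epsilon$ small we get $(L_\Gamma^{n-1})$, and $n$ may be as large as we please. In (b), the surjection $\CC[\fg^n]^{G_{\Gamma'}}\to\CC[\fh^n]^{H_{\Gamma'}}$ is equivariant under the reductive group $H_\Gamma$, and it suffices to take invariants.

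\subsection{Classical groups and spin groups}

\subsubsection{}\label{classical}
If $H$ is $\SL_r$, $\Sp_{2r}$ or $\SO_{2r+1}$, the algebra $\CC[H^n]^H$ is generated by the traces, in the standard representation, of words in the $h_i^{\pm1}$ (Procesi \cite{Pr}; see also \cite[\S2]{Si}). If the trace extends to a class function on $G$, all these generators extend to invariants of $G^n$. The subgroups of case (i) are thus full.

\subsubsection{}\label{spin}
The group $\Spin_d$ is a closed subvariety of the even Clifford algebra, which is isomorphic to $\Lambda^{\rm ev}\CC^d$ as an $\Or_d$-module. By the first fundamental theorem for $\Or_d$ \cite{We}, the space $\CC[\Spin_d^n]^{\Or_d}$ is spanned by complete contractions of the components of $h_1,\dots,h_n$. The same contractions make sense in any dimension $r\geqslant d$. So the image of $\CC[\Spin_r^n]^{\Spin_r}$ contains $\CC[\Spin_d^n]^{\Or_d}$. When $d$ is odd we have $\Or_d=\SO_d\times\{\pm1\}$, and $-1$ acts trivially. Hence $\Spin_d$ is full in $\Spin_r$.

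Let now $H\subset\Spin_8$ be the copy of $\Spin_7$ defined by the spin representation. By triality it is full in $\Spin_8$. The group $\mathfrak S_3$ of outer automorphisms acts on $R=\CC[\Spin_8^n]^{\Spin_8}$. Let $\sigma$ be the transposition induced by $\Or_8$. We have just seen that the elements of $R^\sigma$ extend to $\Spin_r$ for all $r\geqslant8$. The subgroup $H$ is fixed pointwise by an automorphism whose class is another transposition $\sigma'$, so the surjection $R\to\CC[H^n]^H$ kills $(1-\sigma')R$. But
$$R=R^\sigma+(1-\sigma')R,$$
since this equality holds in each of the three irreducible representations of $\mathfrak S_3$. Therefore $R^\sigma$ maps onto $\CC[H^n]^H$, and all the subgroups of case (ii) are full.

\subsection{First fundamental theorem for the Lie algebra $\fg_2$}

\begin{stheorem}\label{lie}
The restriction $\CC[\so_7^n]^{\SO_7}\to\CC[\fg_2^n]^{\Gt}$ is onto for every $n$. Consequently $\CC[\fg_2^n]^{\Gt}$ is generated by the traces $\tr(x_{i_1}\cdots x_{i_d})$ in the $7$-dimensional representation.
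\end{stheorem}

The second assertion follows from the first by \cite{Pr}. For the first it is enough to treat multilinear invariants. By duality we have to show that the averaging operator
$$\mathcal R\colon(\fg_2^{\otimes d})^{\Gt}\longrightarrow(\so_7^{\otimes d})^{\SO_7}$$
is injective. Let $K\subset U$ be maximal compact subgroups of $\Gt\subset\Spin_7$, and give $\so_7$ a $U$-invariant hermitian product. Since averaging is an orthogonal projection, a $\Gt$-invariant tensor $v$ satisfies
$$\|\mathcal Rv\|^2=\int_U\langle uv,v\rangle\,du,$$
and the integrand is bi-invariant under $K$.

Under $\SL_3=\SL(W)\subset\Gt$ we have $\CC^7=\CC\oplus W\oplus W^\ast$ and $\fg_2=\mathfrak{sl}_3\oplus W\oplus W^\ast$. Let $a_\theta=e^{\theta X}$ be the one-parameter subgroup of $U$ acting on the three summands of $\CC^7$ by $1,e^{i\theta},e^{-i\theta}$. The space $U/K$ is the unit sphere $S^7$ of the real spin representation, and the $K$-orbits in it are the parallels around the base point. On the plane of $\SL_3$-invariant spinors, $a_\theta$ is the rotation of angle $3\theta/2$. So, for some constant $\kappa>0$,
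$$\|\mathcal Rv\|^2=\kappa\int_0^{2\pi/3}\langle a_\theta v,v\rangle\,\sin^6(3\theta/2)\,d\theta .$$

Let $\mathrm{pr}$ be the orthogonal projection of $\so_7$ onto $\fg_2$. The endomorphism $\mathrm{pr}\circ a_\theta$ of $\fg_2$ commutes with $\SL_3$, so it is a scalar on each summand. On $\mathfrak{sl}_3$ this scalar is $1$. The $W$-isotypic part of $\so_7=\Lambda^2\CC^7$ is $W\oplus\Lambda^2W^\ast$, so the scalar on $W$ has the form $\lambda e^{i\theta}+(1-\lambda)e^{-2i\theta}$. Being fixed by $\SL_3$, the generator $X$ is orthogonal to $\fg_2$, and then so is $[X,\fg_2]$. The derivative of our scalar at $\theta=0$ therefore vanishes, whence $\lambda=2/3$. The scalars on $W$ and $W^\ast$ are thus $w/3$ and $\bar w/3$, where
$$w=2e^{i\theta}+e^{-2i\theta}.$$

Decompose $v$ into its orthogonal components $v_{a,b}$ having $a$ factors in $W$ and $b$ factors in $W^\ast$. Invariance under the center of $\SL_3$ forces $v_{a,b}=0$ unless $a\equiv b\bmod3$. We find
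$$\|\mathcal Rv\|^2=\kappa\sum_{a\equiv b}3^{-a-b}I_{a,b}\,\|v_{a,b}\|^2,\qquad I_{a,b}=\int_0^{2\pi/3}w^a\bar w^b\sin^6(3\theta/2)\,d\theta,$$
and the theorem results from the following lemma.

\begin{slemma}
If $a\equiv b\bmod 3$, then $I_{a,b}>0$.
\end{slemma}

Put $s=\sin(3\theta/2)$, $c=\cos(3\theta/2)$, $z=e^{3i\theta}$ and $w=re^{i\varphi}$. Then
$$r^2=1+8c^2=9-8s^2,\qquad w^3=8z+12+6z^{-1}+z^{-2}.$$
Write $|a-b|=3m$. The symmetry $z\mapsto\bar z$ gives $I_{a,b}=\int\cos(3m\varphi)\,r^{a+b}s^6d\theta$, so we may assume $m\geqslant1$. The formulas above also give $4(w^3+\bar w^3)=r^4+18r^2-27$, that is
$$1-\cos3\varphi=\frac{(3-r)^3(r+1)}{8r^3}\qquad(1\leqslant r\leqslant3).$$

We shall use the following remark. Let $F$ be an increasing function of $r$ vanishing at some $r_0\in[1,3]$. If $\int Fr^ks^6d\theta>0$ for one exponent $k$, the same is true for all $k'\geqslant k$, because $Fr^{k'}\geqslant r_0^{k'-k}Fr^k$.

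When $m=1$ we apply it to $F=\cos3\varphi$ and $k=3$. We have $64s^6=(2-z-z^{-1})^3$, so the constant term of $64s^6w^3$ is $12\cdot20-14\cdot15+6=36$, which is positive.

Assume now $m\geqslant2$. On $[1,3]$ we have $(3+r)^3-18r(r+1)=(3-r)(9+6r-r^2)\geqslant0$. Together with $(3-r)(3+r)=8s^2$, this yields
$$\cos3m\varphi\geqslant1-m^2(1-\cos3\varphi)\geqslant F,\qquad\text{where }F=1-\frac{32\,m^2s^6}{9\,r^4}.$$
The remark applies to this $F$. As $a+b\geqslant3m$, it suffices to prove that $I=\int Fr^{2p}s^6d\theta$ is positive for $p=\lfloor3m/2\rfloor$. Expand $r^{2p}$ and $r^{2p-4}$ in powers of $c^2$, and use the beta integral $\int s^{2k}c^{2j}d\theta=\frac23\mathrm B(k+\frac12,j+\frac12)$. With $T_j=\binom pj8^j\int s^6c^{2j}d\theta>0$ and $\epsilon=m^2/(p(p-1))$, we get
$$I=T_0+T_1+\sum_{j=0}^{p-2}(1-\epsilon\gamma_j)\,T_{j+2},$$
where
$$\gamma_j=\frac{77(j+1)(j+2)}{4(2j+1)(2j+3)(j+6)},\qquad\frac{T_{j+1}}{T_j}=\frac{4(p-j)(2j+1)}{(j+1)(j+4)}.$$
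The sequence $(\gamma_j)$ is decreasing and begins with $\frac{77}{36},\frac{11}{10},\frac{33}{40}$.

If $m=2$, then $p=3$, $\epsilon=\frac23$, and $(T_0,\dots,T_3)$ is proportional to $(5,15,36,40)$. So $I$ has the sign of $96-\frac23(77+44)$, which is positive. If $m\geqslant3$, then $p\geqslant4$ and $\epsilon\leqslant\frac34$. Hence $\epsilon\gamma_0<\frac53$, $\epsilon\gamma_1<1$, and $\epsilon\gamma_j<\frac23$ for $j\geqslant2$. Moreover $T_4=\frac{10}9(p-2)(p-3)T_2>2T_2$. Therefore $I>\frac13T_4-\frac23T_2>0$, and the lemma is proved.

\subsection{Invariants of the group $\Gt$}

\begin{stheorem}\label{E7}
The usual subgroup $\Gt$ is full in $\EE_7$.
\end{stheorem}

It is then full in the intermediate groups $\Spin_7$, $\Ff$, $\EE_6$, and in every $\Spin_r$ by \ref{spin}. This covers case (iii).

Let $H=\Gt$, $G=\EE_7$, and let $V$ be the space of imaginary octonions. The centralizer of $\fh$ in $\fg$ is $\mathfrak k\simeq\mathfrak{sp}_6$, and
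$$\fg=\fh\oplus\mathfrak k\oplus(V\otimes Y),$$
where $Y$ is an irreducible $\mathfrak k$-module of dimension $14$. The $56$-dimensional $G$-module restricts to $V^{\oplus6}\oplus\CC^{14}$, so the character of $V$ extends to a class function on $G$. Consequently the image of $\CC[G^n]^G$ in $\CC[H^n]^H$ contains that of $\CC[\SL_7^n]^{\SL_7}$. Each of the conditions $(F_\Gamma)$ and $(L_\Gamma)$ therefore holds for $H\subset G$ as soon as it holds for $H\subset\SL_7$. This gives $(F_\Gamma)$ for all $\Gamma$ by \ref{inj}, and $(L_\Gamma)$ for all connected $\Gamma$ by \ref{lie} and \ref{propagate}(a).

Let now $\Gamma\subset H$ be any reductive subgroup, and let $\Gamma'\subset H$ be the pointwise stabilizer of $V^\Gamma$. Since $\CC\oplus V^\Gamma$ is a composition subalgebra of the octonions, its dimension is $1$, $2$, $4$ or $8$, and $\Gamma'$ is respectively $\Gt$, $\SL_3$, $\SL_2$ or $1$. In all cases $\Gamma'$ is connected, and each of its automorphisms is induced by an element of $H$. Moreover $H_\Gamma$ preserves $V^\Gamma$, hence normalizes $\Gamma'$. In view of \ref{propagate}(b) it remains to show that $G_\Gamma=H_\Gamma G_{\Gamma'}$.

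We first check that $G_\Gamma$ normalizes $\Gamma'$. As $V^\Gamma=V^{\Gamma'}$, we have $\fg^\Gamma=\fh^\Gamma+\fg^{\Gamma'}$. Since $\fh^\Gamma$ normalizes $\fg^{\Gamma'}$, the latter is an ideal of codimension at most $14$ in the reductive Lie algebra $\fg^\Gamma$. It therefore contains the sum $\mathfrak s$ of the simple ideals of dimension greater than $14$. The algebra $\mathfrak k$ is simple of dimension $21$, so it lies in $\mathfrak s$, and so does $V^\Gamma\otimes Y=[\mathfrak k,V^\Gamma\otimes Y]$. An element of $\fg$ centralizing $\mathfrak s$ must then belong to $\fh$ and kill $V^\Gamma$. Thus the centralizer of $\mathfrak s$ in $\fg$ is exactly the Lie algebra of $\Gamma'$. As $G_\Gamma$ preserves $\mathfrak s$, it normalizes $\Gamma'$.

Given $u\in G_\Gamma$, choose $h\in H$ inducing the same automorphism of $\Gamma'$ as $u$. Then $h^{-1}u\in G_{\Gamma'}$, and $h$ centralizes $\Gamma\subset\Gamma'$. This completes the proof.

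\section{Local study of the extension map}

\subsection{The tangent maps of $\M_H\to\M_G$}

\subsubsection{} We use the usual description of moduli spaces by slices (cf. \cite{Las,BLS,Se}), in a form which is linear with respect to the extension of structure group. Let $P\in\M_H$ be defined by $\rho\colon\pi_1(C)\to H$, with holonomy group $\Gamma$. A $\Gamma$-module $W$ gives a unitary flat bundle $W_\rho$. Let $N(W)\simeq H^1(C,W_\rho)$ be the space of harmonic $(0,1)$-forms with values in $W_\rho$. By Riemann--Roch $\dim N(W)=\dim W^\Gamma+(g-1)\dim W$, so the functor $N$ is isomorphic to $N_g$.

The operators $\bar\partial+\alpha$, for $\alpha\in N(\fh)$, form an $H_\Gamma$-equivariant family of $H$-bundles which is semi-universal at $\alpha=0$. By the slice theorem it identifies the analytic germ of $N(\fh)\git H_\Gamma$ at the origin with that of $\M_H$ at $P$. The same holds for $G$, and extension of the structure group corresponds to the inclusion $N(\fh)\subset N(\fg)$. Hence $\M_H\to\M_G$ is unramified at $P$ if and only if $(L_\Gamma^{N_g})$ holds. The map being proper, we deduce from \ref{holonomy}:

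\begin{sprop}\label{moduli}
The map $\M_H\to\M_G$ is an embedding if and only if $(F_\Gamma)$ and $(L_\Gamma^{N_g})$ hold for every holonomy group $\Gamma$. In particular it is an embedding whenever $H$ is full in $G$.
\end{sprop}

With the results of the second section, this proves that cases (i), (ii) and (iii) give embeddings for all $g\geqslant2$.

\subsubsection{}\label{first}
We turn to the converse. Until the end of \ref{exceptional} we assume that $G$ and $H$ are as in the theorem, that $g\geqslant3$, and that $\M_H\to\M_G$ is an embedding. Every holonomy group then satisfies $(F_\Gamma)$ and $(L^2_\Gamma)$. Note that $\M_H\to\M_{G'}$ is also an embedding for any intermediate group $G'$.

The algebraic group generated by a semisimple element of $H$ is a holonomy group. By \ref{slice}, $f_1$ is thus an embedding: \emph{class functions extend from $H$ to $G$.} Taking $\Gamma=1$, we see also that $\CC[\fg]^G\to\CC[\fh]^H$ is onto. So \emph{the degrees of the basic invariants of $H$, counted with multiplicity, occur among those of $G$.} The degree $2$ occurs only once for $G$, hence $H$ is simple. We are left to prove that, if $H$ is not one of $\SL_n$, $\Sp_{2n}$, $\SO_{2n+1}$, then (ii) or (iii) holds.

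\subsection{The case where $G$ is classical}

Since $\Sp(V)$ is full in $\SL(V)$, we may assume that $G=\SL(V)$, or that $G=\Spin(V)$ with $\dim V\geqslant7$. The degrees of $\Spin(V)$ are distinct even integers, together with $\frac12\dim V$ when $\dim V$ is even. For this group $H$ therefore cannot have type $A_n$ with $n\geqslant2$ (which has the degree $3$), nor type $E_6$ (degrees $5$ and $9$). It cannot have type $D_n$ either: the degree $n$ is odd or repeated, which would force $\dim V=2n$ and $H=G$.

By \ref{DE} the types $D$ and $E$ are now excluded for both kinds of $G$. The groups which remain to be examined are $\Spin_{2m+1}$ and $\Sp_{2m}/\mu_2$ with $m\geqslant3$, $\Gt$, $\Ff$ and, for $G=\SL(V)$ only, $\SL_n/\mu_e$ with $n\geqslant3$ and $e>1$. We shall use Steinberg's theorem that the centralizer of a semisimple element in a simply connected group is connected.

\subsubsection{} Let $H=\Spin_{2m+1}$, $m\geqslant3$. Let $\Gamma$ be generated by the involution which acts on a weight $\sum\nu_i\varepsilon_i$ by $(-1)^{\nu_1+\nu_2}$, and let $V^\pm$ be its eigenspaces in $V$. The group $H_\Gamma$ is connected, with Lie algebra $\fh^\Gamma=\so_4\oplus\so_{2m-3}$. It has three independent invariant quadratic forms on $\fh^\Gamma$. They must extend to invariant forms on $\fg^\Gamma$, so $\fg^\Gamma$ has at least three simple ideals. This is impossible for $\SL(V)$. For $\Spin(V)$ we have $\fg^\Gamma=\so(V^+)\oplus\so(V^-)$, and one of $V^+$, $V^-$ must have dimension $4$.

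The eigenspaces have dimensions $(2m-3,4)$ in the vector representation, and $(2^{m-1},2^{m-1})$ in the spin representation. Any other nontrivial irreducible module has among its weights either all the roots and $0$, or all the spin weights and the Weyl orbit of $(\frac32,\frac12,\dots,\frac12)$. Both of its eigenspaces then have dimension greater than $4$. It follows that $V$ has a single nontrivial irreducible summand, and that (ii) holds.

\subsubsection{}\label{polar}
For the other groups we restrict invariants to commuting pairs. (That such restrictions need not be generated by polarizations was observed by Wallach \cite{Wa} for Weyl groups of type $D$.) Let $\Gamma\subset H$ be a finite abelian holonomy group, $\chi$ a character of $\Gamma$, and $\fa$ a commutative subspace of the eigenspace $\fh_\chi$. Denote by $\A$ the algebra of restrictions to $\fa\times\fa$ of the $H_\Gamma$-invariant polynomials $f(x,y)$ on $\fh\times\fh$, and by $\A_+$ its irrelevant ideal. By $(L^2_\Gamma)$, the algebra $\A$ is also the image of $\CC[\fg^2]^{G_\Gamma}$. It is stable under linear substitutions in $(x,y)$. Let $\A'\subset\A$ be the subalgebra generated by the polarizations of those elements of $\A$ which depend on $x$ only.

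\begin{slemma}\label{test}
If $f\in\A'$ has bidegree $(d-1,1)$ and $f(x,x)=0$, then $f\in\A_+^2$.
\end{slemma}

Indeed $f=\Delta p+q$, where $\Delta=y\cdot\partial_x$, $p\in\A$ has bidegree $(d,0)$ and $q\in\A_+^2$. Setting $y=x$ gives $p=-q(x,x)/d\in\A_+^2$, and the derivation $\Delta$ preserves $\A_+^2$.

\subsubsection{}\label{list}
For each remaining group we now give $\Gamma$, $\fa$, and an element $f\in\A$ of some bidegree $(d-1,1)$, with $f(x,x)=0$ and $f\notin\A_+^2$. By \ref{test} it does not belong to $\A'$. In the first three cases $\Gamma$ is generated by the class of a diagonal matrix $t$, the character $\chi$ is trivial, and $\fa$ is the diagonal Cartan subalgebra. The group $H_\Gamma$ multiplies $t$ by scalars and permutes its eigenspaces transitively. It follows that the functions $f$ below are invariant and that $\A$ contains no nonzero linear form. In particular $\A_+^2$ vanishes in degrees less than $4$.

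(a) $H=\SL_n/\mu_e$, where $e$ has an odd prime factor $\ell$. The eigenvalues of $t$ are the $\ell$-th roots of unity, with equal multiplicities. We take the nonzero function
$$f=\tr(tx)\,\tr(t^{-1}y)-\tr(t^{-1}x)\,\tr(ty).$$

(b) $H=\SL_{2m}/\mu_e$, with $e$ even and $m\geqslant2$. We take $t=\mathrm{diag}(iI_m,-iI_m)$ and
$$f=\tr(tx)\,\tr(txy)-\tr(ty)\,\tr(tx^2),$$
which does not vanish at $x=\mathrm{diag}(1,-1,0,\dots,0)$, $y=t$.

(c) $H=\Sp_{2m}/\mu_2$, with $m\geqslant3$. We take the same $t$ and
$$f=\tr(tx)\,\tr(tx^2y)-\tr(ty)\,\tr(tx^3).$$
Identify $\fa$ with $\CC^m$, and let $x=(1,\omega,\omega^2,0,\dots,0)$, where $\omega=e^{2i\pi/3}$. The elements of $\A$ of bidegree $(2,0)$ are symmetric quadratic forms, so they vanish at $x$. Hence every element of $\A_+^2$ of bidegree $(3,1)$ vanishes at $(x,t)$, whereas $f(x,t)\neq0$.

(d) $H=\Gt$, and (e) $H=\Ff$. We take for $\Gamma$ the Jordan subgroup, isomorphic to $(\ZZ/\ell)^3$ with $\ell=2$ and $\ell=3$ respectively. It is its own centralizer, and for $\chi\neq1$ the eigenspace $\fa=\fh_\chi$ is commutative of dimension $2$ \cite{Al,Gr1}. Thus $\A$ is spanned by all homogeneous polynomials on $\fa\times\fa$ of degree divisible by $\ell$. We take $f=\det(x,y)$ in case (d), and its product by a nonzero linear form in $x$ in case (e).

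\subsubsection{} Let $V=\bigoplus V_\psi$ be the decomposition according to the characters of $\Gamma$. Suppose first that $G=\SL(V)$. Then $G_\Gamma$ acts on $\fg$ as $\prod\GL(V_\psi)$ does, and its invariants are generated by traces along oriented cycles \cite{LBP}. For $x,y\in\fa$ such a trace is either zero or of the form $\tr(x^iy^j|V_\psi)$, with $\chi^{i+j}=1$. Since $x$ and $y$ commute, this is a polarization of $\tr(x^{i+j}|V_\psi)$. So $\A=\A'$, which contradicts \ref{list} in all five cases.

\subsubsection{} Suppose finally that $G=\Spin(V)$. Only (c), (d) and (e) have to be considered. Note that the image of $G_\Gamma$ in $\SO(V)$ contains the neutral component of the centralizer of $\Gamma$.

In case (c), $\Gamma$ has order $2$, and $G_\Gamma$ is connected with Lie algebra $\so(V^+)\oplus\so(V^-)$. Choose a Cartan subalgebra $\mathfrak t\supset\fa$ of the latter. The elements of $\A$ come from invariants of the Weyl group of $G_\Gamma$ on $\mathfrak t\times\mathfrak t$. This Weyl group is a product of groups of type $B_l$ or $D_l$, and we claim that its invariants of degree at most $4$ are polynomials in polarizations of invariants of $\mathfrak t$. For $B_l$ this holds in all degrees \cite{We}, hence also for $D_2=B_1\times B_1$ and for the trivial group $D_1$. An invariant of $D_l$ is the sum of an invariant of $B_l$ and of a symmetric polynomial which is odd in each pair of coordinates $(x_i,y_i)$. For $l\geqslant3$ such a polynomial of degree at most $4$ has degree $l$, and is a combination of polarizations of $x_1\cdots x_l$. This proves the claim. By Chevalley's restriction theorem the invariants of $\mathfrak t$ extend to $G_\Gamma$-invariants, so they restrict to elements of $\A$. Hence $\A=\A'$ in degree $4$, a contradiction.

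In case (e), we have $V_{\psi^{-1}}=V_\psi^\ast$, and the image of $G_\Gamma$ contains one factor $\GL(V_\psi)$ for each pair $\{\psi,\psi^{-1}\}$ of nontrivial characters. By the first fundamental theorem for linear groups, the invariants of the product of these factors on $\so(V)^2$ are generated by the traces along cycles and the matrix entries of paths from $V_1=V^\Gamma$ to itself. On $\fa\times\fa$ those which are not zero become traces or entries of operators $x^iy^j|V_\psi$, with $i+j$ divisible by $3$. They are polarizations of polynomials of degree divisible by $3$, so again $\A=\A'$, a contradiction.

In case (d), all involutions of $\Gt$ being conjugate, the seven spaces $V_\psi$ with $\psi\neq1$ have the same dimension $k$. Assume $k\geqslant2$. The form $\det(x,y)$ must extend to a bilinear form on
$$\fg_\chi=\bigoplus_{\{\psi,\psi\chi\}}V_\psi\otimes V_{\psi\chi}$$
invariant under $\prod\SO(V_\psi)$. The four summands are mutually orthogonal for such a form, because $\SO_k$ fixes no nonzero vector. On each of them the form is a combination of products $\beta\otimes\beta'$, where each of $\beta$, $\beta'$ is either the given scalar product or an alternating form. If both are alternating, $\beta\otimes\beta'$ is symmetric. If one of them is the scalar product, the value of $\beta\otimes\beta'$ at $(x,y)$ is a linear function of the operator $xy$, so it is symmetric on $\fa$. Thus $\det(x,y)$ does not extend, and we conclude that $k=1$.

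The $(-1)$-eigenspace in $V$ of an involution of $\Gt$ has then dimension $4$. An involution in a maximal torus takes the value $-1$ on four short roots and four long roots. The short roots are weights of every nontrivial irreducible module, and so are the long roots, except for the module of dimension $7$. Hence the nontrivial part of $V$ has dimension $7$, and (iii) holds.

\subsection{The case where $G$ is exceptional}\label{exceptional}

\subsubsection{} No exceptional group has a basic invariant of degree $3$ or $4$. Among them the degree $5$ occurs only for $\EE_6$, and the degree $6$ does not occur for $\EE_8$. By \ref{first}, either $H$ has type $A_1$, and then (i) holds, or $H$ is $\Gt$ or $\Ff$ and $G$ is $\Ff$, $\EE_6$ or $\EE_7$. These subgroups are classified in \cite{Dy} (see also \cite{LS,Mi}). Up to conjugacy they are:
\begin{itemize}
\item the usual $\Gt$, which gives (iii);
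\item a $\Gt$ contained in a subgroup $\SL_7\subset\EE_7$;
\item a $\Gt$ which is maximal in $\EE_6$, seen in $\EE_6$ or in $\EE_7$;
\item the subgroup $\Ff$ of $\EE_6$, seen in $\EE_6$ or in $\EE_7$.
\end{itemize}
The second is excluded by the classical case, and the third by \ref{maxG2}. It remains to exclude $\Ff\subset\EE_6$.

\subsubsection{}\label{conics}
Let $\Gamma=\SL(W)\subset\Ff$ be a subgroup of type $A_2$ generated by long root subgroups. Its centralizer $H_\Gamma$ is another copy of $\SL_3$, and $Q=\mathrm{Hom}_\Gamma(W,\mathfrak f_4)$ is its $6$-dimensional module of conics. On the other hand $\mathrm{Hom}_\Gamma(W,\mathfrak e_6)=W_1\otimes W_2$, where $\dim W_i=3$, and the action of $G_\Gamma$ contains that of $\SL(W_1)\times\SL(W_2)$.

Since $\dim W=3$, the condition $(L^2_\Gamma)$ implies $(L^N_\Gamma)$ for $N=\mathrm{Hom}_\Gamma(W,-)^{\oplus6}$. The determinant of six conics is an $H_\Gamma$-invariant function on $Q^6$, so it should extend to an invariant function on $(W_1\otimes W_2)^6$. The alternating multilinear part of this extension would be a nonzero invariant linear form on
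$$\Lambda^6(W_1\otimes W_2)=\bigoplus_{|\lambda|=6}\mathbf S_\lambda W_1\otimes\mathbf S_{\lambda'}W_2,$$
where $\lambda'$ is the partition conjugate to $\lambda$. This requires $\lambda=\lambda'=(2,2,2)$, which is impossible. The proof of the theorem is complete.

\subsection{About character varieties}

\subsubsection{} If $\Pi$ is a group with $n$ generators, the scheme $\mathrm{Hom}(\Pi,H)\git H$ is closed in $H^n\git H$, and likewise for $G$. We have shown that the subgroups of the theorem are full, and that a full subgroup gives an embedding of moduli spaces. Hence:

\begin{scor}
Let $G$ and $H$ be as in the theorem. The morphism $\mathrm{Hom}(\Pi,H)\git H\to\mathrm{Hom}(\Pi,G)\git G$ is a closed immersion for every finitely generated group $\Pi$ if and only if {\rm(i)}, {\rm(ii)} or {\rm(iii)} holds.
\end{scor}

\subsubsection{} We can also write down generators for the coordinate rings of $\Gt$-character varieties. Let again $V\subset\OO$ be the imaginary octonions. Left multiplication identifies the even Clifford algebra of $V$ with $\mathrm{End}\,\OO$, whence an isomorphism $\mathrm{cl}\colon\Lambda^{\rm ev}V\to\mathrm{End}\,\OO$. For $u\in\SO(V)$ put $\{u\}=u-u^{-1}\in\Lambda^2V$.

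\begin{scor}
The algebra $\CC[\Gt^n]^{\Gt}$ is generated by the functions
$$\tr_\OO\bigl(w_0\circ\mathrm{cl}(\{w_1\}\wedge\dots\wedge\{w_k\})\bigr),\qquad0\leqslant k\leqslant3,$$
where $w_0,\dots,w_k$ are words in $h_1^{\pm1},\dots,h_n^{\pm1}$.
\end{scor}

For $k=0$ we get the traces, up to an additive constant. By \ref{E7} it is then enough to show that the same functions, together with the traces on $V$, generate $\CC[\Spin_7^n]^{\Spin_7}$. This algebra is graded by $(\ZZ/2)^n$ through the action of the center, and its component of degree $0$ is generated by traces (\ref{classical}). The automorphisms of the free group preserve our family and are transitive on the nonzero degrees, so we need only consider an invariant of degree $(1,0,\dots,0)$.

The odd functions on $\Spin_7$ are generated over $\CC[\SO_7]$ by the linear forms on $\mathrm{End}\,\OO$. By averaging, our invariant may thus be written $\tr_\OO(h_1\circ\mathrm{cl}(F))$, where $F\colon\SO_7^n\to\Lambda^{\rm ev}V$ is equivariant under $\SO_7$, hence under $\Or_7$. By the first fundamental theorem for $\Or_7$, the map $F$ is a combination of products $\{w_1\}\wedge\dots\wedge\{w_k\}$ whose coefficients are polynomials in traces. This proves the corollary.

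\subsection{About the image}
In characteristic zero a finite bijective morphism between irreducible varieties is an isomorphism as soon as the target is normal. Comparing \ref{inj} with the theorem, and recalling that $\M_{\SO_7}$ embeds in $\M_{\SL_7}$, we obtain:

\begin{scor}
For $g\geqslant3$ the maps $\M_{\Gt}\to\M_{\SO_7}$ and $\M_{\Ff}\to\M_{\EE_6}$ are injective, but their images are not normal.
\end{scor}

By \ref{list}(d) the first map is ramified at the bundles whose holonomy group is the Jordan subgroup $(\ZZ/2)^3$. By \ref{conics} the second is ramified at those whose holonomy group is a long root subgroup $\SL_3$.

\end{document}
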